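\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\bq{{\bar q}}
\def\gg{\mathfrak{g}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\title[Curves of Artin-Mumford genus]{Curves of Artin-Mumford genus with a large $p$-group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an algebraically closed field of odd characteristic $p$, and let $q_1,q_2>1$ be powers of $p$. For $q_1=q_2$, Montanucci and Zini characterized the generalized Artin-Mumford curves by their genus $(q_1-1)(q_2-1)$ and an elementary abelian automorphism group of order $q_1q_2$. For all $q_1,q_2$, and with no assumption on the structure of the group, we classify the curves of this genus whose number of automorphisms is divisible by $q_1q_2$. Apart from one family of genus $4$ in characteristic $3$, they are ordinary. Each is given by a generalized Artin-Mumford curve and a group of order $q_1q_2$ generated by elementary abelian subgroups of orders $q_1$ and $q_2$. We determine their isomorphism classes and, for $q_1=q_2$, their full automorphism groups. The proof uses a new congruence for the ramification breaks of big actions. In characteristic $2$ we settle the case of abelian groups and show that the general statement fails.
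\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p>0$, let $1<q_1\le q_2$ be powers of $p$, and let $L_1,L_2\in\K[T]$ be separable $p$-linearized polynomials of degrees $q_1,q_2$. The \emph{generalized Artin-Mumford curve}
\begin{equation}\label{GAM}
\cX_{(L_1,L_2)}:\quad L_1(x)L_2(y)=1
\end{equation}
has genus $(q_1-1)(q_2-1)$. If $A_i$ is the group of roots of $L_i$, then $\Sigma=A_1\times A_2$ acts on this curve by translations. The classical example is
\begin{equation}\label{AM}
(x^q-x)(y^q-y)=c,\qquad c\in\K^*,
\end{equation}
which has $2q^2(q-1)$ automorphisms when $q$ is odd; see \cite{VM,CKK,KM}.

The problem of recognizing these curves from their genus and automorphisms goes back to Arakelian and Korchm\'aros \cite{AK}, who solved it for \eqref{AM} with $q=p$ over $\F_p$. For $p$ odd, $\K=\overline{\F}_p$ and $q_1=q_2=q$, Montanucci and Zini \cite{MZ} computed the automorphism group of \eqref{GAM}; an elementary proof is due to Fukasawa \cite{F}. The main theorem of \cite{MZ} states that a curve of genus $(q-1)^2$ with an \emph{elementary abelian} automorphism group of order $q^2$ has the form \eqref{GAM}. Arakelian and Kian \cite{AKi} recently treated arbitrary groups of order $p^2$. We treat arbitrary groups of order $q_1q_2$, for all $q_1$ and $q_2$. The answer involves a larger family of curves, which we now define.

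If $L_2(T)=cL_1(aT)$ with $a,c\in\K^*$, then \eqref{GAM} is isomorphic to $\cX_{(L,L)}$ with $L=\sqrt c\,L_1$. \emph{In this situation we always assume $L_1=L_2$.} The elements $\lambda\in\K$ with $L_i(\lambda T)=\lambda L_i(T)$ for $i=1,2$ form a finite field $\F_\bq$. Put
$$\Gamma=\{(x,y)\mapsto(\lambda x,\lambda^{-1}y)\mid\lambda\in\F_\bq^*\}.$$
Let $\Delta=\Gamma$ if $L_1\ne L_2$, and let $\Delta=\langle\Gamma,\xi\rangle$ with $\xi:(x,y)\mapsto(y,x)$ if $L_1=L_2$. The group $\Delta$ acts by conjugation on $A_1\cup A_2\subset\Sigma$, and hence on the free product $A_1*A_2$.

Put $t=L_1(x)=1/L_2(y)$, and let $\Omega$ be the maximal unramified Galois $p$-extension of $\K(x,y)$. Proposition \ref{cover} identifies $\gal(\Omega|\K(t))$ with the pro-$p$ completion of $A_1*A_2$. Call a normal subgroup $N$ of $A_1*A_2$ \emph{admissible} if its index is a power of $p$ and $N\cap A_1=N\cap A_2=\{1\}$. Its fixed field in $\Omega$ is the function field of a curve
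$$\cX_{(L_1,L_2,N)},\qquad\text{on which } G_N=(A_1*A_2)/N\text{ acts.}$$
Choosing $N$ thus amounts to choosing a finite $p$-group generated by a copy of $A_1$ and a copy of $A_2$. The choice $G_N=A_1\times A_2$ gives back \eqref{GAM}.

\begin{theorem}\label{thaut}
Let $p$ be odd, let $N$ be admissible, and let $\Delta_N$ be the stabilizer of $N$ in $\Delta$. Then $\cX=\cX_{(L_1,L_2,N)}$ has the following properties.
\begin{itemize}
\item[(i)] $\cX$ is ordinary of genus $1+|G_N|(1-1/q_1-1/q_2)$, and $G_N$ is a Sylow $p$-subgroup of $\aut(\cX)$.
\item[(ii)] $\cX$ determines $\cX_{(L_1,L_2)}$ up to isomorphism. Moreover, $\cX\cong\cX_{(L_1,L_2,N')}$ if and only if $N$ and $N'$ lie in the same $\Delta$-orbit.
\item[(iii)] The normalizer of $G_N$ in $\aut(\cX)$ is $G_N\rtimes\Delta_N$.
\item[(iv)] If $q_1=q_2=q$ and $|G_N|=q^2$, then $\aut(\cX)=G_N\rtimes\Delta_N$.
\end{itemize}
\end{theorem}

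The main result is the following classification.

\begin{theorem}\label{thmain}
Let $p$ be odd, and let $\cX$ be a curve of genus $(q_1-1)(q_2-1)$ over $\K$. Then $q_1q_2$ divides $|\aut(\cX)|$ if and only if one of the following holds.
\begin{itemize}
\item[(I)] $\cX\cong\cX_{(L_1,L_2,N)}$, where $\deg L_i=q_i$ and $N$ is admissible of index $q_1q_2$.
\item[(II)] $q_1=q_2=3$, and $\cX$ is given by
$$u^3-u=t^2,\qquad w^3-w=at^2+ct,\qquad a\in\K\setminus\F_3,\ c\in\K.$$
\end{itemize}
In case {\rm(I)}, $\cX$ has the form \eqref{GAM} if and only if $G_N$ is abelian. In case {\rm(II)}, $\cX$ has zero $3$-rank.
\end{theorem}

For $q_1=q_2=q>3$ and an elementary abelian group, this recovers the characterization in \cite[Theorem 1.3]{MZ}. Case (II) shows that $q=3$ has to be excluded there; compare \cite[Theorem 1.2(b.2)]{AKi}. Non-abelian groups occur for every $q=p^h$ with $h\ge2$. In fact, for fixed $p$, each curve \eqref{GAM} of genus $(q-1)^2$ gives rise to at least $p^{8h^3/27-O(h^2)}$ non-isomorphic curves in (I); see Remark \ref{many}. Nevertheless, the classical curves can be recognized from numerical data alone.

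\begin{corollary}\label{cororder}
Let $p$ be odd, let $q>3$ be a power of $p$, and let $\cX$ have genus $(q-1)^2$. If $|\aut(\cX)|$ is a multiple of $q^2$ larger than $2q^2(\sqrt q-1)$, then $\cX$ has the form \eqref{AM}. In particular, the curves \eqref{AM} are the only curves of genus $(q-1)^2$ with exactly $2q^2(q-1)$ automorphisms.
\end{corollary}

Theorem \ref{thmain} is false in characteristic $2$; see Remark \ref{fail}. In that characteristic we treat only abelian groups.

\begin{theorem}\label{thtwo}
Let $p=2$ and $q_2\ge4$. Let $\cX$ be a curve of genus $(q_1-1)(q_2-1)$ with an abelian automorphism group $G$ of order $q_1q_2$. Then one of the following holds.
\begin{itemize}
\item[(I)] $\cX\cong\cX_{(L_1,L_2)}$ with $\deg L_i=q_i$, and $G=\Sigma$.
\item[(II)] $q_1=q_2=q$, the curve $\cX/G$ is elliptic, and $G$ has a single short orbit. The stabilizer $I$ of a place in this orbit has order $q/2$ and trivial second ramification group, and $G/I$ is cyclic of order $2q$.
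\end{itemize}
Both cases occur. If $G$ is elementary abelian, then {\rm(I)} holds.
\end{theorem}

Section \ref{sec2} recalls the ramification theory we need. Theorem \ref{thaut} is proved in Section \ref{sec3}, and the classification results in Section \ref{sec4}. The main difficulty is that a stabilizer might be a \emph{big action} in the sense of Lehr, Matignon and Rocher \cite{LM,MR}. We overcome it with the following congruence, which holds for every $p$.

\begin{theorem}\label{thbig}
Let $I$ be a finite $p$-group of $\K$-automorphisms of $\K[[z]]$, with lower ramification groups $I^{(i)}$, and put $2\delta=\sum_{i\ge2}(|I^{(i)}|-1)$. Assume that $0<2\delta<(1-1/p)|I|$. Then there is an integer $s\ge1$ such that every lower break $b>1$ of $I$ satisfies
$$b\equiv1+p^s\pmod{p^{s+1}}.$$
In particular, $2\delta\equiv-p^s\pmod{p^{s+1}}$.
\end{theorem}

For a big action on a curve of genus at least $2$, the number $\delta$ is the genus. It was known that the smallest break $b>1$ has the form $1+p^s$; see \cite{LM} and \cite[Theorem 2.6]{MR}. The new part concerns the later breaks.

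Our description of $\gal(\Omega|\K(t))$ rests on a theorem of Harbater \cite{H} and Katz \cite{K}. Unramified $p$-covers of Artin-Mumford curves were used by Giulietti and Korchm\'aros \cite{GK} in their study of Nakajima extremal curves, which correspond to $q_1=q_2=p$. For certain curves with $q_1=q_2=|G_N|=p^2$, statements like Theorem \ref{thaut}(ii),(iii) appear in Tafazolian \cite{T}. Our proofs do not depend on the results of \cite{MZ} and use no classification of simple groups.

\section{Background and Preliminary Results}\label{sec2}

Curves are projective, non-singular and irreducible over $\K$. Our reference for ramification theory is \cite{S}.

Let $I$ be a finite $p$-group acting faithfully on $\K((z))$, and let $v$ be the valuation. The \emph{break} of $\sigma\in I$ is $b(\sigma)=v(\sigma z-z)-1\ge1$. Thus $I^{(i)}=\{\sigma\mid b(\sigma)\ge i\}$, and $v(\sigma f-f)\ge v(f)+b(\sigma)$ for all $f$. Put
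$$\delta(I)=\frac12\sum_{\sigma\ne1}(b(\sigma)-1)=\frac12\sum_{i\ge2}(|I^{(i)}|-1).$$
This is an integer, because $b(\sigma)=b(\sigma^{-1})$ and no break is divisible by $p$. The different exponent is $2(|I|-1)+2\delta(I)$. The action is \emph{weakly ramified} if $\delta(I)=0$. For $I\neq\{1\}$, with smallest break $b$, we use the following facts.

\begin{itemize}
\item[(R1)] The groups $I^{(i)}/I^{(i+1)}$ are elementary abelian, and all breaks are congruent modulo $p$ \cite[IV.2]{S}. Hence
$$2\delta(I)\equiv1-b\pmod p,\qquad 2\delta(I)\ge(b-1)(|I|-1).$$
The break of a non-trivial element of a quotient of $I$ is the average of the breaks of its preimages \cite[IV, Proposition 3]{S}.

\item[(R2)] For an irreducible complex character $\chi\ne1$, let $u(\chi)$ be the largest real number $u$ such that the upper ramification group $I^u$ is not contained in $\ker\chi$. Then $u(\chi)\ge b$, with equality if and only if $I^{(b+1)}\le\ker\chi$. The Swan conductor $\chi(1)u(\chi)$ is an integer, and the conductor-discriminant formula \cite[VI.2--3]{S} gives
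$$2\delta(I)=\sum_{\chi\ne1}\chi(1)^2(u(\chi)-1).$$

\item[(R3)] If $\chi$ is linear of order $p$, then $u(\chi)$ is the least value of $-v_F(f)$ among the equations $w^p-w=f$ defining $\chi$ over the fixed field $F$ of $I$. It is prime to $p$. If $\chi$ is linear and $\chi^p\ne1$, then $u(\chi)\ge p\,u(\chi^p)$; see \cite{Sch}.
\end{itemize}

Now let a finite $p$-group $G$ act faithfully on a curve $\cX$ of genus $\gg$, and let $\bar\gg$ be the genus of $\cX/G$. Choose a place in each of the $r$ short orbits. Let $I_1,\dots,I_r$ be their stabilizers, and put $e_j=|I_j|$ and $\delta_j=\delta(I_j)$. The Hurwitz formula becomes
\begin{equation}\label{hur}
\frac{\gg-1}{|G|}=\bar\gg-1+\sum_{j=1}^r\Big(1+\frac{\delta_j-1}{e_j}\Big).
\end{equation}
The Deuring-Shafarevich formula is obtained from \eqref{hur} by replacing the genera with the $p$-ranks and each $\delta_j$ with $0$; see \cite{N}. If $\bar\gg=0$, then $G=\langle I_1,\dots,I_r\rangle$. Otherwise the $I_j$ would lie in a normal subgroup of index $p$, giving an unramified cover of the line.

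\begin{theorem}[Nakajima \cite{N}]\label{naka}
Let $\cX$ be an ordinary curve of genus $\gg\ge2$. Then all second ramification groups of $\aut(\cX)$ are trivial. If $p$ is odd, every $p$-subgroup of $\aut(\cX)$ has order at most $\frac p{p-2}(\gg-1)$.
\end{theorem}

Let $\pi$ be the Galois group of the maximal Galois $p$-extension of $\K(t)$ unramified outside $\infty$ and $0$. Let $\pi_\infty$ and $\pi_0$ be the Galois groups of the maximal Galois $p$-extensions of $\K((1/t))$ and $\K((t))$. We write $\amalg$ for the free pro-$p$ product.

\begin{theorem}[Harbater \cite{H}, Katz \cite{K}]\label{katz}
For any choice of places over $\infty$ and $0$, the natural map $\pi_\infty\amalg\pi_0\to\pi$ is an isomorphism.
\end{theorem}

We recall the reason. By Artin-Schreier theory, $H^1(\pi,\F_p)=\bigoplus_{p\nmid i}\K t^i$. The terms with $i>0$ give $H^1(\pi_\infty,\F_p)$, and those with $i<0$ give $H^1(\pi_0,\F_p)$. So the map induces an isomorphism on $H^1$. Also $H^2(\pi,\F_p)=0$, since the punctured line is affine. The claim then follows from \cite[Proposition 1.6.15]{NSW}.

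\begin{lemma}\label{weak}
A weakly ramified Galois $p$-extension of $\K((1/t))$ of degree $q$ has the form $\K((1/x))$, where $L(x)=t$ for a separable $p$-linearized polynomial $L$ of degree $q$. Its Galois group acts on $x$ by translations.
\end{lemma}

\begin{proof}
By (R1)--(R3), the extension is generated by the roots of the equations $w^p-w=at$, where $a$ runs over an additive subgroup of $\K$ of order $q$. These equations also define an extension of $\K(t)$ of degree $q$. It ramifies only at $\infty$, so it is rational by \eqref{hur}. Choose a generator $x$ with its pole over $t=\infty$ and its zero over $t=0$. The Galois group is a $p$-group fixing the pole of $x$, so it consists of translations. Hence $t$ is a constant multiple of the separable linearized polynomial $\prod_\sigma\sigma(x)$.
\end{proof}

\section{The automorphism group of $\cX_{(L_1,L_2,N)}$}\label{sec3}

The extension $\K(x)|\K(t)$ ramifies only at $\infty$, and $\K(y)|\K(t)$ only at $0$. In both cases the ramification is total and weak. Hence $\gal(\K(x,y)|\K(t))=\Sigma$, with inertia groups $A_1$ over $\infty$ and $A_2$ over $0$.

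\begin{lemma}\label{norm}
The normalizer of $\Sigma$ in $\aut(\cX_{(L_1,L_2)})$ is $\Sigma\rtimes\Delta$.
\end{lemma}

\begin{proof}
An element $\phi$ of the normalizer permutes the two branch points, so $\phi(t)=\lambda t^{\pm1}$ with $\lambda\in\K^*$. It permutes their inertia groups accordingly, and hence also the fixed fields $\K(y)$ and $\K(x)$.

Suppose $\phi(t)=\lambda t$. Then $\phi(x)=ax+a'$ with $L_1(ax+a')=\lambda L_1(x)$. Comparing coefficients gives $a'\in A_1$, $a=\lambda$ and $L_1(\lambda T)=\lambda L_1(T)$. The same argument applies to $y$ with $\lambda^{-1}$, so $\phi\in\Sigma\rtimes\Gamma$.

Suppose $\phi(t)=\lambda/t$. Then $\phi(x)=ay+a'$ and $L_1(aT)=\lambda L_2(T)$. By our convention $L_1=L_2$, and the first case applies to $\phi\xi$.
\end{proof}

\begin{proposition}\label{cover}
Let $\Pi=\gal(\Omega|\K(t))$.
\begin{itemize}
\item[(i)] $\Pi=A_1\amalg A_2$, where $A_1$ and $A_2$ are identified with the inertia groups of any chosen places $w_1$ and $w_2$ of $\Omega$ over $\infty$ and $0$.
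\item[(ii)] The function fields of the curves $\cX_{(L_1,L_2,N)}$ are exactly the finite Galois $p$-extensions of $\K(t)$ which are unramified outside $\infty$ and $0$ and have completions $\K((1/x))$ and $\K((1/y))$ there.
\item[(iii)] For $p$ odd, $w_1$ and $w_2$ can be chosen so that $\gal(\Omega|\K(t)^\Delta)=\Pi\rtimes\Delta$, with the action of $\Delta$ described in the Introduction.
\end{itemize}
\end{proposition}

For $p$ odd, the curves $\cX_{(L_1,L_2,N)}$ are always defined with a choice as in (iii).

\begin{proof}
A finite Galois $p$-extension $F$ of $\K(t)$ lies in $\Omega$ if and only if $F\K(x,y)$ is unramified over $\K(x,y)$. As $\K$ is algebraically closed, this means that $F$ is unramified outside $\infty$ and $0$, with completions there contained in $\K((1/x))$ and $\K((1/y))$. Thus $\Pi$ is the quotient of $\pi$ by the closed normal subgroup generated by the kernels of $\pi_\infty\to A_1$ and $\pi_0\to A_2$. Theorem \ref{katz} gives (i). Both inclusions of completions are equalities exactly when $A_1$ and $A_2$ act faithfully on $F$. This gives (ii).

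By maximality, $\Omega$ is Galois over $\K(t)^\Delta$. The Galois group is an extension of $\Sigma\rtimes\Delta$ by the pro-$p$ group $U=\gal(\Omega|\K(x,y))$. Since $p\nmid|\Delta|$, the Schur-Zassenhaus theorem lifts $\Gamma\le\Delta$ to isomorphic subgroups $\tilde\Gamma\le\tilde\Delta$.

The group $\Gamma$ fixes the places $P_1=(\infty,0)$ and $P_2=(0,\infty)$ of $\K(x,y)$, and $U$ is sharply transitive on the places of $\Omega$ over $P_i$. The stabilizer in $U\tilde\Gamma$ of such a place is therefore a complement of $U$, and so is conjugate to $\tilde\Gamma$. Hence $\tilde\Gamma$ fixes some place $w_i$ over $P_i$. If $L_1=L_2$, take for $w_2$ the image of $w_1$ under the lift of $\xi$. In either case $\tilde\Delta$ preserves $\{w_1,w_2\}$. It therefore acts on their inertia groups in $\Pi$ as $\Delta$ acts on $A_1\cup A_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thaut}}
Write $G=G_N$.

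(i) The group $G$ has two short orbits, with weakly ramified stabilizers of orders $q_1$ and $q_2$. Formula \eqref{hur} gives the genus, and the Deuring-Shafarevich formula gives the same value for the $p$-rank. By Theorem \ref{naka}, a $p$-subgroup of $\aut(\cX)$ has order at most $3(\gg-1)<p|G|$.

(ii) and (iii). We first recover $\K(x,y)$ from the extension $\K(\cX)|\K(t)$. Consider the cyclic extensions of $\K(t)$ of degree $p$ which ramify at a single place and whose compositum with $\K(\cX)$ is unramified over $\K(\cX)$. That place is $\infty$ or $0$. By the description of $H^1$ after Theorem \ref{katz}, such an extension is determined by its completion there. So these extensions are exactly the subextensions of degree $p$ of $\K(x)$ and of $\K(y)$. Their compositum is $\K(x,y)$.

Let $\phi$ be an isomorphism from $\K(\cX)$ to the function field of $\cX_{(L_1',L_2',N')}$ which carries $G$ to $G_{N'}$. By Sylow's theorem, one exists whenever the two curves are isomorphic. Extend $\phi$ to separable closures. It maps $\K(t)$ onto $\K(t')$. By the previous paragraph it maps $\K(x,y)$ onto $\K(x',y')$, and hence $\Omega$ onto $\Omega'$. This proves the first claim in (ii).

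If $(L_1',L_2')=(L_1,L_2)$, then Lemma \ref{norm} and Proposition \ref{cover}(iii) show that $\phi$ is induced by an element of $\Pi\rtimes\Delta$ conjugating the closure of $N$ to that of $N'$. Conversely, every such element induces an isomorphism carrying $G$ to $G_{N'}$. This completes (ii), and the case $N'=N$ gives (iii).

(iv) We must show that $G$ is normal in $H=\aut(\cX)$. If $q=p$, then $G$ is abelian, so $G=\Sigma$. After scaling $x$ and $y$ the curve is \eqref{AM}, whose automorphism group is $(C_p\times C_p)\rtimes D_{p-1}$ by \cite[Theorem 7]{VM}. So assume $q\ge9$.

Let $W$ be the set of places $P$ with $p\mid|H_P|$. For $P\in W$, the group $H_P^{(1)}$ is conjugate into $G$, and hence is conjugate to a non-trivial stabilizer in $G$. Thus $|H_P^{(1)}|=q$. By Theorem \ref{naka}, the different exponent at $P$ is $|H_P|+q-2$. The set $W$ consists of the two short $G$-orbits and $k\ge0$ long ones, so $|W|=2q+kq^2$.

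If $k=0$, then $G$ is generated by the groups $H_P^{(1)}$ with $P\in W$, and so it is normal. Suppose $k>0$. Put $n=[H:G]$, let $\omega$ be the number of $H$-orbits in $W$, and let $m_1,m_2,\dots$ be the stabilizer orders of the remaining short $H$-orbits. Since $2\gg-2=2q(q-2)$, the Hurwitz formula for $H$ reduces to
$$k(q-2)=n\Big(2-\omega-\sum_j(1-1/m_j)\Big).$$
Hence $\omega=1$ and there is at most one $m_j$. So $n=ek(q-2)$ for an integer $e\geq 1$.

Write $|H_P|=qm$ for $P\in W$. Since $H_P^{(2)}=\{1\}$, we have $m\mid q-1$ by \cite[IV, Proposition 9]{S}. From $|H|=qm|W|$ we get
$$ek(q-2)=m(2+kq).$$
Reducing modulo $k$ gives $k\mid2m$, so $k\mid2(q-1)$. Reducing modulo $q-2$, which is prime to $2m$, gives $q-2\mid k+1$. As $k+1\le2q-1<3(q-2)$, either $k=q-3$ or $k=2q-5$. Then $k\mid2(q-1)$ forces $q-3\mid4$ or $2q-5\mid3$. Both are impossible for $q\ge9$. \qed

\begin{remark}\label{many}
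Let $q_1=q_2=q=p^h$, and write $A_i=U_i\oplus Z_i$ with $|Z_i|=p^d$. Let $u_i$ be the projection of $A_1\oplus A_2$ onto $U_i$. Every $\F_p$-bilinear map $\beta:U_1\times U_2\to Z_1\oplus Z_2$ defines a group law
$$a\cdot a'=a+a'+\beta(u_1(a),u_2(a'))$$
on the set $A_1\oplus A_2$. This group is generated by its subgroups $A_1$ and $A_2$, and the commutator map on $U_1\times U_2$ is $\beta$. We obtain $p^{2d(h-d)^2}$ distinct admissible subgroups of index $q^2$, only one of which has abelian quotient. Taking $d=\lceil h/3\rceil$, Theorem \ref{thaut}(ii) and $|\Delta|<2q$ give the count in the Introduction.
\end{remark}

\section{Curves with an automorphism group of order $q_1q_2$}\label{sec4}

\subsection{Proof of Theorem \ref{thbig}}
The idea is to attach to each break an element which is nearly invariant under the group, and then to apply the following lemma.

\begin{lemma}\label{almost}
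Let $V$ be a finite additive subgroup of $\K$, acting on $\K((1/x))$ by translations. Let $p^j<|V|$ and $a\in\K((1/x))^*$. If $v(\sigma a/a-1)>p^j$ for all $\sigma\in V$, then $p^{j+1}$ divides $v(a)$.
\end{lemma}

\begin{proof}
We may write $a=\sum_{i\ge0}a_ix^{m-i}$ with $a_0=1$ and $m=-v(a)$. The coefficient of $x^{m-i}$ in $a(x+\beta)-a(x)$ is
$$\sum_{l=1}^ia_{i-l}\binom{m-i+l}{l}\beta^l.$$
For $1\le i\le p^j$, this polynomial in $\beta$ has degree less than $|V|$ and vanishes on $V$. Hence its coefficient $\binom mi$ is zero in $\K$. If $m=p^lm'$ with $p\nmid m'$, then $\binom m{p^l}\equiv m'\pmod p$. Therefore $l>j$.
\end{proof}

Put $J=I^{(2)}\neq\{1\}$, and let $b_1$ be the smallest break of $J$. Then
$$(b_1-1)(1-1/p)|J|\le(b_1-1)(|J|-1)\le2\delta<(1-1/p)|I|,$$
so $b_1\le[I:J]$. In particular $I\neq J$, and all breaks are $\equiv1\pmod p$ by (R1).

Refine the ramification filtration of $J$ to a chain $J=J_0>J_1>\dots>J_n=\{1\}$ of normal subgroups of $I$ with quotients of order $p$. Let $E_k$ be the fixed field of $J_k$, and let $b_k$ be the common break of the elements of $J_{k-1}\setminus J_k$. Then $b_1\le\dots\le b_n$, and $E_k|E_{k-1}$ has break $b_k$ by (R1). Likewise $I/J$ is weakly ramified. So $E_0=\K((1/x))$ by Lemma \ref{weak}, with $I/J$ acting by translations. In particular, $dx$ is $I$-invariant.

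Put $D_k=2\delta(J/J_{k-1})$, so that $D_1=0$. We claim that, for $j\geq0$,
\begin{equation}\label{claim}
p^j<b_1\ \text{ and }\ 2p^j\le b_k-1\quad\Longrightarrow\quad p^{j+1}\mid b_k-1+D_k.
\end{equation}

Let $v$ be the normalized valuation of $E_{k-1}$. Write $E_k=E_{k-1}(w)$ with $w^p-w=f$ and $v(f)=-b_k$, and put $\alpha=df/dx\in E_{k-1}$. We have $v(df)=-b_k-1$, because $p\nmid b_k$. The different exponent of $E_{k-1}|E_0$ is $2(p^{k-1}-1)+D_k$, so $v(dx)=D_k-2$. Hence
$$v(\alpha)=-(b_k-1+D_k).$$

Let $\sigma\in I$. Since $J_{k-1}/J_k$ is central in $I/J_k$, the element $h=\sigma w-w$ lies in $E_{k-1}$. It satisfies $h^p-h=\sigma f-f$, which has valuation at least $1-b_k$. So $v(h)\ge-(b_k-1)/p$. Differentiating gives $\sigma(df)-df=-dh$, and therefore
$$v\Big(\frac{\sigma\alpha}\alpha-1\Big)=v\Big(\frac{dh}{df}\Big)\ge b_k-\frac{b_k-1}p\ge1+\frac{b_k-1}2\ge1+p^j.$$

In a cyclic extension of degree $p$ with break at least $c$, the norm maps units congruent to $1$ modulo the $c$-th power of the maximal ideal to units with the same property \cite[V, Proposition 4]{S}. With $c=1+p^j\le b_1$, this applies to each step of $E_{k-1}|E_0$. The norm from $E_{k-1}$ to $E_0$ commutes with $\sigma$ and preserves normalized valuations. As $p^j<b_1\le[I:J]$, Lemma \ref{almost} applies to the norm of $\alpha$. This proves \eqref{claim}.

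Let $p^s$ be the largest power of $p$ dividing $b_1-1$; then $s\ge1$. If $b_1-1\ge2p^s$, then \eqref{claim} with $k=1$ and $j=s$ gives a contradiction. Hence $b_1=1+p^s$.

Now let $k\ge2$, and assume the congruence for $b_1,\dots,b_{k-1}$. Then
$$D_k\equiv(p^{k-1}-1)p^s\equiv-p^s\pmod{p^{s+1}}.$$
We may assume $b_k>b_1$. Taking $j=s-1$ in \eqref{claim} gives $p^s\mid b_k-1$, so $b_k-1\ge2p^s$. We may therefore take $j=s$, which gives $b_k-1\equiv p^s\pmod{p^{s+1}}$. This completes the induction. Finally, $2\delta\equiv(|J|-1)p^s\equiv-p^s\pmod{p^{s+1}}$. \qed

\subsection{Proof of Theorem \ref{thmain} and Corollary \ref{cororder}}
In this subsection $p$ is odd, $G$ is a $p$-subgroup of $\aut(\cX)$, and the notation is that of \eqref{hur}.

\begin{lemma}\label{types}
If $2\le\gg\le|G|$, then, up to relabeling, one of the following holds:
\begin{itemize}
\item[(a)] $\bar\gg=0$, $r=1$, $I_1=G$ and $\gg=\delta_1$;
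\item[(b)] $\bar\gg=0$, $r=2$ and $\delta_1=0$;
\item[(c)] $\bar\gg=1$, $r=1$ and $\delta_1=0$.
\end{itemize}
In case {\rm(a)}, $\cX$ has zero $p$-rank.
\end{lemma}

\begin{proof}
The left side of \eqref{hur} lies strictly between $0$ and $1$. The $j$-th summand is at least $2/3$, and it is at least $1$ if $\delta_j>0$. This leaves the three listed cases. In (a), $I_1=G$ because $\bar\gg=0$. The genus and the $p$-rank then follow from \eqref{hur} and the Deuring-Shafarevich formula.
\end{proof}

The next result makes no assumption on $|G|$.

\begin{proposition}\label{twopoint}
Assume that $\gg-1=|G|(1-1/q_1-1/q_2)$ and that case {\rm(a)} does not hold. Then $\cX\cong\cX_{(L_1,L_2,N)}$ and $G=G_N$, where $\deg L_i=q_i$ and $N$ is admissible.
\end{proposition}

\begin{proof}
In case (c), \eqref{hur} gives $q_2/e_1=q_2/q_1+1$. This is impossible, because the right side is an even integer. So (b) holds, and \eqref{hur} reads
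\begin{equation}\label{delta}
\delta_2=1+\frac{e_2}{q_2}\Big(\frac{q_2}{e_1}-\frac{q_2}{q_1}-1\Big).
\end{equation}

Suppose $\delta_2>0$. Then $e_1<q_1$, and the bracket in \eqref{delta} is an integer. Modulo $p$ it equals $-1$ if $q_1<q_2$, and $-2$ if $q_1=q_2$. As $\delta_2$ is an integer, $q_2$ divides $e_2$. Hence $\delta_2\le e_2/e_1-1$, and
$$2\delta_2<2e_2/p\le(1-1/p)e_2.$$
By Theorem \ref{thbig}, $p$ divides $\delta_2$, and the prime-to-$p$ part of $2\delta_2$ is $\equiv-1\pmod p$. In view of \eqref{delta}, the first condition forces $e_2=q_2>q_1$. But then
$$2\delta_2=\frac{q_2}{q_1}\Big(\frac{2q_1}{e_1}-2\Big),$$
whose prime-to-$p$ part is $\equiv-2\pmod p$. This is a contradiction.

Thus $\delta_2=0$ and $1/e_1+1/e_2=1/q_1+1/q_2$. Comparing expansions in base $p$, we may assume $e_i=q_i$. Write $\K(\cX/G)=\K(t)$, with the two branch points at $\infty$ and $0$. By Lemma \ref{weak}, the completions are given by equations $L_1(x)=t$ and $L_2(y)=1/t$. Rescaling $t$ and $y$ if necessary, we may assume that $(L_1,L_2)$ obeys our convention. Proposition \ref{cover}(ii) completes the proof.
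\end{proof}

\begin{proposition}\label{onepoint}
Assume that $|G|=q_1q_2$, that $\gg=(q_1-1)(q_2-1)$, and that case {\rm(a)} holds. Then $\cX$ is as in Theorem {\rm\ref{thmain}(II)}.
\end{proposition}

\begin{proof}
Let $b$ be the smallest break of $G$ at its fixed place. We have $\delta(G)=\gg<|G|-1$ and $\gg\equiv1\pmod p$. By (R1), $b\le2$ and $b\equiv-1\pmod p$. Hence $p=3$ and $b=2$.

If $|G|=9$, then $2\gg=|G|-1$, so all breaks equal $2$. Thus $G$ is elementary abelian. By (R2) and (R3), the cover is defined by a two-dimensional $\F_3$-space of polynomials in $t$ whose non-zero members have degree $2$. After an affine change of $t$ and the removal of constant terms, we obtain the equations in (II).

Suppose now that $|G|\ge27$, so that $q_2\ge9$. We reach a contradiction in three steps.

\emph{Step 1: every linear character $\lambda\ne1$ of $G$ has $u(\lambda)=2$.} By (R2) and (R3), $u(\lambda)$ is an integer, at least $2$ and different from $3$. If $u(\lambda)\ge4$, then the upper ramification group $G^4$ is non-trivial. Hence
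$$\sum_{u(\chi)\ge4}\chi(1)^2=|G|-[G:G^4]\ge\tfrac23|G|.$$
Now (R2) gives $2\gg\ge|G|-1+\frac43|G|>2|G|$, which is false.

\emph{Step 2: $[G:G']\le9$.} By Step 1 and (R2),
$$2\gg-|G|+1=\sum_{\chi(1)>1}\chi(1)\big(\chi(1)u(\chi)-2\chi(1)\big).$$
The left side equals $q_1q_2-2q_1-2q_2+3$, which is not divisible by $9$. The term of $\chi$ on the right is divisible by $\chi(1)$. So the total contribution of the characters of degree $3$ is not divisible by $9$.

The linear characters permute the characters of degree $3$ by multiplication. They are trivial on $G^{(3)}$ by Step 1, so this action preserves $u$. The stabilizer of $\chi$ consists of constituents of $\chi\bar\chi$, so it has order at most $9$. If $[G:G']\ge27$, then every orbit has length divisible by $3$ and contributes a multiple of $9$. This is a contradiction.

\emph{Step 3.} Choose a normal subgroup $R$ of $G$ such that $H=G/R$ has order $\min\{|G|,81\}$, and put $\cY=\cX/R$. Like every group of order $27$ or $81$, $H$ has an abelian subgroup $M$ of index $3$. Let $\sigma\in H\setminus M$. By Step 1, $\sigma$ has break $2$ on $\cY/M$. So $\cY/M$ is elliptic, and \eqref{hur} gives
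$$\gg(\cY)=|M|+\delta(M).$$

Consider the endomorphism $\vartheta(\lambda)=\lambda^\sigma\lambda^{-1}$ of the character group of $M$. Its kernel consists of the characters trivial on $[M,\sigma]=H'$. By Step 2, $|\ker\vartheta|\le3$, and hence $|\ker\vartheta^2|\le9$. We claim that
$$u(\lambda)\ge2\ \text{ if }\lambda\ne1,\qquad u(\lambda)\ge4\ \text{ if }\vartheta(\lambda)\ne1,\qquad u(\lambda)\ge6\ \text{ if }\vartheta^2(\lambda)\ne1.$$
The first bound holds because all breaks of $M$ are at least $2$, by (R1). If $\lambda^3\ne1$, then (R3) gives $u(\lambda)\ge6$. If $\lambda$ has order $3$, it is defined over the completion of $\K(\cY/M)$ by some $f$ with $v(f)=-u(\lambda)$. Then $\vartheta(\lambda)$ is defined by $\sigma f-f$, whose valuation is at least $v(f)+2$. So either $\vartheta(\lambda)=1$ or $u(\vartheta(\lambda))\le u(\lambda)-2$. The claim follows.

By (R2),
$$2\delta(M)\ge(|M|-1)+2(|M|-3)+2(|M|-9)=5|M|-25.$$
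If $|G|=27$, this gives $\gg\ge19$, whereas $\gg=16$. If $|G|\ge81$, it gives $\gg(\cY)\ge82$. Then $\gg-1\ge|R|(\gg(\cY)-1)\ge|G|$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
If $q_1q_2$ divides $|\aut(\cX)|$, choose a subgroup $G$ of that order and apply Propositions \ref{twopoint} and \ref{onepoint}. Conversely, the curves in (I) have the required genus and group by Theorem \ref{thaut}(i). The equations in (II) define a Galois cover of the line of degree $9$, ramified only at $\infty$, with $u(\chi)=2$ for all $\chi\ne1$. It has genus $4$ and zero $3$-rank.

If $G_N$ is abelian of order $q_1q_2$, then $N$ is the kernel of $A_1*A_2\to A_1\times A_2$, so $\cX=\cX_{(L_1,L_2)}$. Conversely, the automorphism group of a curve \eqref{GAM} has abelian Sylow $p$-subgroups by Theorem \ref{thaut}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cororder}]
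By Theorems \ref{thmain} and \ref{thaut}(iv), $\cX\cong\cX_{(L_1,L_2,N)}$ and $\aut(\cX)=G_N\rtimes\Delta_N$, with $|G_N|=q^2$. View $C=\Gamma\cap\Delta_N$ as a subgroup of $\F_\bq^*\le\F_q^*$. Since $|C|>\sqrt q-1$, it lies in no proper subfield of $\F_q$. Hence $\bq=q$, and $C$ acts irreducibly on $A_1$ and on $A_2$.

The images of $A_1$ and $A_2$ generate the Frattini quotient of $G_N$. Neither image contains the other, since neither $A_i$ generates $G_N$. By irreducibility, both images have order $q$ and they meet trivially. So $G_N$ is elementary abelian and $\cX\cong\cX_{(L_1,L_2)}$. As $\bq=q$, we have $L_i=a_iT^q+c_iT$. Scaling $x$ and $y$ gives \eqref{AM}.
\end{proof}

The same results extend \cite[Theorem 1.4]{MZ}, which concerns elementary abelian groups of order $q^2$ in genus at most $(q-1)^2$.

\begin{corollary}
If $2\le\gg\le|G|$ and $G$ is normalized by a Klein four-subgroup of $\aut(\cX)$, then $\cX\cong\cX_{(L,L,N)}$ and $G=G_N$, for some $L$ and some admissible $N$.
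\end{corollary}

\begin{proof}
The four-group acts faithfully on $\cX/G$. It fixes no place there, because tame stabilizers are cyclic. So case (b) of Lemma \ref{types} holds, and the two branch points are interchanged. Thus $e_1=e_2$ and $\delta_1=\delta_2=0$, and Proposition \ref{twopoint} applies with $q_1=q_2=e_1$. By Theorem \ref{thaut}(iii), $\Delta$ is not cyclic, so $L_1=L_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thtwo}}
In this subsection $p=2$.

\begin{lemma}\label{odd}
If $I$ is an abelian $2$-group acting faithfully on $\K((z))$ and $\delta(I)$ is odd, then $\delta(I)\ge|I|-3$.
\end{lemma}

\begin{proof}
The trivial character and the characters with $u(\chi)\le i$ form a group $X_i$. By (R2), $2\delta(I)=\sum_{i\ge1}(|I|-|X_i|)$. Every term is divisible by $|X_1|$, so $|X_1|\le2$. By (R3), squaring maps $X_2$ to $X_1$, with kernel contained in $X_1$. Hence $|X_2|\le4$, and $2\delta(I)\ge2|I|-6$.
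\end{proof}

The left side of \eqref{hur} is $1-1/q_1-1/q_2$, which lies strictly between $0$ and $1$. The $j$-th summand is at least $1/2$, and at least $1$ if $\delta_j>0$. In particular $\bar\gg\le1$.

If $\bar\gg=1$, then $r=1$, $\delta_1=0$ and $1/e_1=1/q_1+1/q_2$. So $q_1=q_2=2e_1$. The group $G/I_1$ is the Galois group of an unramified abelian $2$-cover of an elliptic curve in characteristic $2$, and hence it is cyclic. This is case (II).

Let $\bar\gg=0$. Then $1\le r\le3$, and $G$ is the product of the groups $I_j$.
\begin{itemize}
\item If $r=1$, then $\delta_1=\gg$ is odd and at most $|G|-5$. This contradicts Lemma \ref{odd}.
\item If $r=3$, then all $\delta_j$ vanish and $\sum1/e_j=1+1/q_1+1/q_2$. So $q_1=q_2$, and the $e_j$ are $2,2,q_1/2$. This gives $|G|\le2q_1$, a contradiction.
\item If $r=2$, we may assume $\delta_1=0$, so that \eqref{delta} holds. Suppose $\delta_2>0$. Then $e_1<q_1$, and $e_1e_2\ge|G|$ gives $e_2\ge2q_2$. By \eqref{delta}, $\delta_2$ is odd and at most $e_2/2-3$, contradicting Lemma \ref{odd}. Hence $\delta_2=0$ and $\{e_1,e_2\}=\{q_1,q_2\}$. By Lemma \ref{weak} and Proposition \ref{cover}(ii), $\cX\cong\cX_{(L_1,L_2,N)}$ with $G=G_N$. As $G$ is abelian of order $q_1q_2$, case (I) holds.
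\end{itemize}

To realize (II), start from the ordinary elliptic curve $w^2+w=t+1/t$. Let $V\subset\K$ be an additive subgroup of order $q/2$ with $1\notin V$, and adjoin the roots of $u^2+u=at$ for $a\in V$. This abelian cover of the elliptic curve has degree $q/2$. It is totally and weakly ramified at the pole of $t$, and unramified elsewhere. Its compositum with the unramified cyclic cover of degree $2q$ is abelian of degree $q^2$, and has genus $(q-1)^2$ by \eqref{hur}. \qed

\begin{remark}\label{fail}
For $p=2$ and every $q\ge4$, there are non-ordinary curves of genus $(q-1)^2$ with an automorphism group of order $q^2$. Let $D$ be the dihedral group of order $4q$, generated by involutions $s_1$ and $s_2$, and let $E$ be elementary abelian of order $q/4$. Theorem \ref{katz} gives a Galois cover of the line with group $D\times E$, branched only at $\infty$ and $0$, with the following inertia groups. Over $\infty$ the group is $\langle s_1\rangle\times E$, weakly ramified. Over $0$ it is $\langle s_2\rangle$, with break $3$. The genus is $(q-1)^2$ by \eqref{hur}, and the curve is not ordinary by Theorem \ref{naka}.
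\end{remark}

\end{document}
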